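# Fourier analysis of stationary functional time series at a growing number of frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Fourier transform of a weakly dependent functional time series of length $T$ is known to be asymptotically independent and Gaussian at a fixed number of frequencies. We determine when this number may grow. For mixing series with two moments, under a condition weaker than Hannan's, the transform at any $o(T)$ Fourier frequencies can be coupled with independent Gaussian elements so that the largest mean square error tends to zero. The range $o(T)$ is optimal. For an ergodic series with a spectral density, such a representation holds around almost every frequency if and only if the series is uncorrelated with every zero-entropy function of its path. As a consequence, the smoothed periodogram is consistent in nuclear norm without fourth moments or rates of dependence. We also show that the classical cumulant conditions guarantee no rate of growth at all.

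## 1. Introduction

Frequency domain inference for a stationary sequence of random functions $X_0,\dots,X_{T-1}$ starts from the functional discrete Fourier transform (fDFT)
$$\tilde X_\omega=(2\pi T)^{-1/2}\sum_{t=0}^{T-1}X_te^{-\mathrm i\omega t}.$$
Its values at different Fourier frequencies are commonly treated as independent Gaussian functions. Panaretos and Tavakoli (2013, Theorem 2.2), extending Brillinger (2001), justified this for a fixed number $J$ of frequencies. They assumed moments of all orders, summable cumulant kernels of all orders, and autocovariance operators summable in nuclear norm. They note that their $J$ cannot grow with $T$, although a consistent spectral estimator averages over a growing number of frequencies.

The hypotheses have since been relaxed. For real series, Shao and Wu (2007) treated finitely many Fourier frequencies under a projective condition. Peligrad and Wu (2010) proved a central limit theorem at almost every frequency for regular series, that is, series with zero conditional mean given the remote past. Cerovecki and Hörmann (2017) extended this to Hilbert space and also treated prescribed frequencies, for instance under the condition of Hannan (1973). Cohen and Conze (2013) worked with systems of completely positive entropy. Björklund (2026) extended that approach to Hilbert-valued fields and random measures, leaving necessity aside. These are all sufficient conditions for a fixed number of frequencies.

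In this paper we let $J$ grow, assuming only two moments.

- Theorem 2.2 couples the fDFT at an arbitrary set of $o(T)$ Fourier frequencies with independent Gaussian elements, with an error that is small at every frequency of the set. The range cannot be enlarged (Proposition 4.1).
- Theorem 2.4 gives a necessary and sufficient condition, with no dependence assumption beyond ergodicity. Up to a null set, the representation holds exactly at those frequencies where the zero-entropy part of the series has vanishing spectral density.
- Under cumulant conditions, Proposition 4.2 replaces nuclear summability by a necessary and sufficient condition for fixed $J$. Proposition 4.3 shows that these conditions guarantee no growth of $J$, so a change of hypothesis is unavoidable.

We do not obtain rates, and the necessity in Theorem 2.4 concerns the growing range, not the limit theorem for fixed $J$.

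Several ideas come from earlier work. Martingale approximation goes back to Gordin (1969), and its combination with the Fejér–Lebesgue theorem follows Peligrad and Wu (2010) and Cohen and Conze (2013). For independent vectors with four moments, Gaussian couplings in the range $J=o(T)$ can be read off from Bonis (2020), on average over frequencies, and from Ruan (2026), frequency by frequency. To handle dependence we bound a relative entropy and apply the inequality of Talagrand (1996). The bound uses successive cancellation, a device from multiuser information theory [Varanasi and Guess (1997)]. It is akin to the result of Pinsker and Prelov (1994) that a weak signal of completely positive entropy carries, to first order, as much information as a Gaussian one.

The paper is organised as follows. Section 2 contains the main theorems, and Section 3 applies them to estimation. Section 4 examines the dependence conditions and the range of $J$. Section 5 proves three lemmas on which the rest depends.

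## 2. Spectral characteristics of square-integrable series

Let $H$ be a real separable Hilbert space, such as $L^2[0,1]$, with complexification $H_{\mathbb C}$. Let $\theta$ be an invertible, ergodic, measure-preserving map of a standard probability space $(\Omega,\mathcal A,\mathbb P)$. A *series* is a sequence $X_t=X_0\circ\theta^t$ with $X_0\in L^2(\Omega;H)$ and $\mathbb EX_0=0$. Every stationary ergodic sequence with two moments has this form after centring, which affects no Fourier frequency other than zero.

We call $\theta$ *mixing* if $\mathbb P(A\cap\theta^{-t}B)\to\mathbb P(A)\mathbb P(B)$ for all events $A,B$. No rate is involved. A number $\vartheta$ is an *eigenfrequency* if $g\circ\theta=e^{\mathrm i\vartheta}g$ for some nonzero $g\in L^2$. There are countably many of these.

The Fourier frequencies are $\Lambda_T=\{2\pi s/T:0\le s\le T/2\}$. We write $\|U\|_2=(\mathbb E\|U\|^2)^{1/2}$, $\mathsf C(U)=\mathbb E[U\otimes U]$, and $\|\cdot\|_{\rm tr}$ for the nuclear norm. By the Cauchy–Schwarz inequality,
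$$\|\mathsf C(U)-\mathsf C(U')\|_{\rm tr}\le \mathbb E\|U\otimes U-U'\otimes U'\|_{\rm tr}\le\|U-U'\|_2(\|U\|_2+\|U'\|_2).\tag{2.1}$$

Let $\mathcal N_\lambda(\mathscr C)$ be the centred Gaussian law with covariance operator $\mathscr C$. It is circularly symmetric on $H_{\mathbb C}$ if $0<\lambda<\pi$, and real if $\lambda\in\{0,\pi\}$. Couplings are constructed on extensions of $\Omega$, chained by gluing, and measured in $\|\cdot\|_2$. We use two standard facts.

**(G1)** For centred $U,U'$, real if $\lambda\in\{0,\pi\}$, the laws $\mathcal N_\lambda(\mathsf C(U))$ and $\mathcal N_\lambda(\mathsf C(U'))$ can be coupled at distance $\|U-U'\|_2$. Take a Gaussian pair with the second moments of $(U,U')$, after multiplying the pair by an independent uniform phase in the complex case.

**(G2)** The laws $\mathcal N_\lambda(\mathscr C)$ and $\mathcal N_\lambda(\mathscr C')$ can be coupled at distance at most $\|\mathscr C-\mathscr C'\|_{\rm tr}^{1/2}$. Apply both square roots to the same white noise, and use the inequality $\|\mathscr C^{1/2}-\mathscr C'^{1/2}\|_{\rm HS}^2\le\|\mathscr C-\mathscr C'\|_{\rm tr}$ of Powers and Størmer (1970).

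### 2.1. The spectral measure and the predictable part

The spectral measure $\nu_X$ is defined by $\mathbb E\langle X_t,X_0\rangle=\int e^{\mathrm it\alpha}\nu_X(d\alpha)$. Let $f_X$ be the density of its absolutely continuous part. With the Fejér kernel $F_T(x)=T^{-1}|\sum_{t=0}^{T-1}e^{\mathrm itx}|^2$,
$$\|\tilde X_\omega\|_2^2=\frac1{2\pi}\int F_T(\omega-\alpha)\,\nu_X(d\alpha).\tag{2.2}$$

For a finitely valued random variable $\zeta$, put $\zeta_t=\zeta\circ\theta^t$ and $\mathcal T(\zeta)=\bigcap_n\sigma(\zeta_t:t\le-n)$. These $\sigma$-algebras are $\theta$-invariant and form a directed family. Let $\mathcal P$ be the $\sigma$-algebra they generate. The *predictable part* of $X$ is the series
$$X^\circ_t=\mathbb E(X_t\mid\mathcal P).$$
It is uncorrelated with $X-X^\circ$ at all lags, so $\nu_X=\nu_{X^\circ}+\nu_{X-X^\circ}$.

Two classical facts help to interpret this [Rokhlin and Sinai (1961)]. First, $\mathcal P$ is the Pinsker $\sigma$-algebra: a finitely valued $\zeta$ is $\mathcal P$-measurable exactly when $(\zeta_t)$ has entropy rate zero. Second, $\mathcal P$ lies in the remote past of any stationary filtration generating $\mathcal A$. Thus $X^\circ=0$ for a regular series on its path space, and for any function of an i.i.d. sequence.

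Call a series *elementary* if $V_t=\sum_{|k|\le m}B_k\xi_{t-k}$. Here the $B_k:\mathbb R^d\to H$ are linear, and $\xi_t=\xi_0\circ\theta^t$ are bounded martingale differences in $\mathbb R^d$ with covariance $\mathrm{Id}$. With $B(\omega)=\sum_kB_ke^{-\mathrm ik\omega}$,
$$\sup_\omega\|\tilde V_\omega-B(\omega)\tilde\xi_\omega\|_2=O(T^{-1/2}).\tag{2.3}$$
Hence $\mathsf C(\tilde V_\omega)\to B(\omega)B(\omega)^*/2\pi$ in nuclear norm, uniformly in $\omega$.

For an increasing filtration $\mathcal G_t=\theta^{-t}\mathcal G_0$, write $P_t=\mathbb E(\cdot\mid\mathcal G_t)-\mathbb E(\cdot\mid\mathcal G_{t-1})$. If $d_k=P_0q_k$ with finitely valued $q_k$, then $\sum_{|k|\le m}d_k\circ\theta^{t-k}$ is elementary. To see this, let $\xi_0$ list an orthonormal basis of the span in $L^2(\Omega)$ of the coordinates of the $d_k$.

**Proposition 2.1.** *For every $\varepsilon>0$ there is an elementary $V$ with $\|X_0-X_0^\circ-V_0\|_2\le3\varepsilon$.*

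*Proof.* Choose a finitely valued $q$ within $\varepsilon$ of $X_0-X^\circ_0$, and let $\mathcal G_t=\sigma(q\circ\theta^s:s\le t)$. Since $\mathcal T(q)\subset\mathcal P$, we have $\|\mathbb E(q\mid\mathcal T(q))\|_2\le\varepsilon$. By reverse martingale convergence, $\|\mathbb E(q\mid\mathcal G_{-m-1})\|_2\le2\varepsilon$ for some $m$. Take
$$V_0=q-\mathbb E(q\mid\mathcal G_{-m-1})=\sum_{k=0}^m[P_0(q\circ\theta^k)]\circ\theta^{-k}.\qquad\square$$

### 2.2. The fDFT at arbitrary sets of frequencies

For $S\subset\Lambda_T$ let
$$\Delta_T^X(S)=\inf\max_{\lambda\in S}\|\tilde X_\lambda-Z_\lambda\|_2,$$
where the infimum is over couplings with independent $Z_\lambda\sim\mathcal N_\lambda(\mathsf C(\tilde X_\lambda))$. Applying (G1) independently at each frequency gives, for any two series,
$$\Delta^X_T(S)\le\Delta^V_T(S)+2\max_{\lambda\in S}\|\tilde X_\lambda-\tilde V_\lambda\|_2.\tag{2.4}$$

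Suppose that $X_0=\sum_{k\in\mathbb Z}P_kX_0$ for some stationary filtration. Then $\sum_k\|P_0X_k\|_2^2=\|X_0\|_2^2$. The *transfer function*
$$D(\omega)=\sum_{k\in\mathbb Z}e^{-\mathrm ik\omega}P_0X_k$$
is therefore a square-integrable function from the circle into $L^2(\Omega;H_{\mathbb C})$.

**Theorem 2.2** (Gaussian representation of the fDFT). *Let $\theta$ be mixing, and suppose that $D$ has a continuous version. Then $X$ has spectral density operator $\mathscr F_\omega=\mathsf C(D(\omega))/2\pi$. For any sets $S_T\subset\Lambda_T$ with $|S_T|=o(T)$, there are couplings with independent $Z_\lambda\sim\mathcal N_\lambda(\mathscr F_\lambda)$, $\lambda\in S_T$, such that*
$$\max_{\lambda\in S_T}\mathbb E\|\tilde X_\lambda-Z_\lambda\|^2\longrightarrow0.$$

**Remark 2.3.** Bounded $|S_T|$ gives the conclusion of Panaretos and Tavakoli (2013, Theorem 2.2), together with convergence of second moments. The frequency $\pi$ is included for even $T$ only, since for odd $T$ the value $\tilde X_\pi$ is correlated with its neighbours.

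Mixing cannot be weakened to ergodicity. Take i.i.d. signs and set every second one to zero, starting at a random parity. Then $D$ is constant, but $|\tilde X_{\pi-\lambda}|=|\tilde X_\lambda|$ for all $\lambda$.

*Proof of Theorem 2.2.* Put $d_k=P_0X_k$, so that $X_t=\sum_kd_k\circ\theta^{t-k}$. Orthogonality gives
$$\mathbb E[X_t\otimes X_0]=\sum_k\mathbb E[d_{k+t}\otimes d_k]=\int_{-\pi}^{\pi} e^{\mathrm it\omega}\mathscr F_\omega\,d\omega.$$
By (2.1), $\mathscr F_\omega$ is continuous in nuclear norm. Its Fejér means $\mathsf C(\tilde X_\omega)$ thus converge to it uniformly. By (G2), it suffices to prove $\Delta^X_T(S_T)\to0$.

Approximate $D$ uniformly by a Fejér mean, and each coefficient of that mean by some $d'_k=P_0q_k$ with $q_k$ finitely valued. This gives an elementary series $V$ whose transfer function $D'$ satisfies $\sup_\omega\|D(\omega)-D'(\omega)\|_2\le\varepsilon$. The measure $\nu_{X-V}$ has density $\|D-D'\|_2^2/2\pi$. By (2.2), $\|\tilde X_\lambda-\tilde V_\lambda\|_2\le\varepsilon$ for all $\lambda$ and $T$.

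Lemma 5.2 gives $\Delta^V_T(S_T)\to0$. Hence $\limsup\Delta^X_T(S_T)\le2\varepsilon$ by (2.4). $\square$

### 2.3. A necessary and sufficient condition

Let $S_T(\omega,J)$ consist of the $J$ points of $\Lambda_T$ nearest to $\omega$, with ties broken to the left. Say that $X$ is *Gaussian at* $\omega\in(0,\pi)$ if there is a covariance operator $\mathscr F_\omega$ with the following property. For every sequence $1\le J_T=o(T)$ there are couplings with i.i.d. $Z_\lambda\sim\mathcal N_\omega(\mathscr F_\omega)$ such that
$$\frac1{J_T}\sum_{\lambda\in S_T(\omega,J_T)}\mathbb E\|\tilde X_\lambda-Z_\lambda\|^2\longrightarrow0.\tag{2.5}$$
An average is used because the spectral density may now be everywhere discontinuous. For bounded $J_T$, (2.5) implies joint convergence in law.

**Theorem 2.4** (Characterisation). *Let $X$ be any series.*

(a) *For almost every $\omega\in(0,\pi)$, the series $X$ is Gaussian at $\omega$ if and only if $f_{X^\circ}(\omega)=0$. In that case $\mathscr F_\omega$ is the nuclear norm limit of $\mathsf C(\tilde X_\omega)$.*

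(b) *Let $\theta$ be mixing. Then $f_{X^\circ}=0$ almost everywhere if and only if, for every $1\le J_T=o(T)$, there are sets $E_T\subset\Lambda_T$ with $|E_T|=o(T)$ such that*
$$\max\{\Delta^X_T(S):S\subset\Lambda_T\setminus E_T,\ |S|\le J_T\}\longrightarrow0.$$

Since $\nu_{X^\circ}\le\nu_X$, the theorem has the following consequence.

**Corollary 2.5.** *If $\nu_X$ is absolutely continuous, then $X$ is Gaussian at almost every frequency if and only if $\mathbb E(X_0\mid\mathcal P)=0$.*

Sufficiency rests on a local criterion, which also handles several bands jointly. Call a finite set $K\subset(0,\pi)$ *nonresonant* if no nonzero number $\pm\omega\pm\omega'$, with $\omega,\omega'\in K$, is an eigenfrequency.

**Proposition 2.6.** *Let $K$ be nonresonant. Suppose that for every $\varepsilon>0$ there is an elementary $V$ with*
$$\limsup_{T}\|\tilde X_\omega-\tilde V_\omega\|_2\le\varepsilon\qquad(\omega\in K).\tag{2.6}$$
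*Then $X$ is Gaussian at each $\omega\in K$, with $\mathscr F_\omega=\lim_T\mathsf C(\tilde X_\omega)$. The Gaussian elements of different bands can be taken independent.*

*Proof.* By (2.1), (2.3) and (2.6), $\mathsf C(\tilde X_\omega)$ is Cauchy in nuclear norm. Let $S_T=\bigcup_{\omega\in K}S_T(\omega,J_T)$.

By Lemma 5.1(a), replacing $\tilde X_\lambda$ by $\tilde V_\lambda$ has a root mean square cost over $S_T$ of at most $C\varepsilon+o(1)$. By Lemma 5.2, the $\tilde V_\lambda$ can be replaced at cost $o(1)$ by independent Gaussian elements with covariances $\mathsf C(\tilde V_\lambda)$. On the band around $\omega$, change these covariances in three steps:

1. to $\mathsf C(\tilde V_\omega)$, at cost $o(1)$, by (2.3) and (G2);
2. to $\mathsf C(\tilde X_\omega)$, at cost $\varepsilon+o(1)$, by (G1);
3. to $\mathscr F_\omega$, at cost $o(1)$, by (G2).

Let $T\to\infty$ and then $\varepsilon\to0$. $\square$

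**Remark 2.7.** Condition (2.6) holds at $\omega$ whenever $\tilde X_\omega$ differs by $o(1)$ in $L^2$ from the fDFT of a stationary complex martingale difference sequence. Indeed, such a difference can be written as $d_0+e^{-\mathrm i\omega}d_1$ with real $d_0,d_1$. This covers the fixed-frequency assumptions of Cerovecki and Hörmann (2017) at nonresonant $\omega$.

The central limit theorem at $\omega$ itself also follows. For elementary $V$, the element $\tilde V_\omega$ is within $O(J^{-1/2})$ of a linear combination of the $\tilde V_\lambda$, $\lambda\in S_T(\omega,J)$, whose coefficients have squared moduli summing to $1-O(1/J)$.

*Proof of Theorem 2.4. Sufficiency.* By Proposition 2.1, choose elementary $V^n$ such that $R^n=X-X^\circ-V^n$ satisfies $\|R_0^n\|_2\le2^{-n}$. Then $\int f_{R^n}\le4^{-n}$, so $f_{R^n}\to0$ almost everywhere. By Lemma 5.1(b), for almost every $\omega$ and all $n$,
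$$\limsup_T\|\tilde X_\omega-\tilde V^n_\omega\|_2\le f_{X^\circ}(\omega)^{1/2}+f_{R^n}(\omega)^{1/2}.$$
The set $\{\omega\}$ is nonresonant for all but countably many $\omega$. Proposition 2.6 now gives the "if" part of (a).

For (b), fix $J_T$ and let $E^n_T=\{\lambda\in\Lambda_T:\|\tilde X_\lambda-\tilde V^n_\lambda\|_2^2>2^{-n}\}$. Since $f_{X^\circ}=0$, we have $f_{X-V^n}\le2f_{R^n}$ almost everywhere. Lemma 5.1(b) with $J=1$, Fatou's lemma and Markov's inequality give
$$\limsup_T|E^n_T|/T\le\mathrm{Leb}\{f_{X-V^n}\ge2^{-n}\}\le2^{1-n}.$$
For each $n$, Lemma 5.2 gives $\max_{|S|\le J_T}\Delta_T^{V^n}(S)\to0$. Take $E_T=E_T^{n_T}$ with $n_T\to\infty$ slowly enough, and apply (2.4).

*Necessity.* Let $\rho_T$ be as in Lemma 5.3, and take $J_T=\lceil\rho_TT\rceil=o(T)$.

For (a), suppose that $X$ is Gaussian at a point $\omega$ where Lemma 5.1(b) holds for $X^\circ$. Apply Lemma 5.3 to $S_T(\omega,J_T)$ with $\beta=1+\operatorname{tr}\mathscr F_\omega$, and divide by $J_T^{1/2}$. The left side tends to $f_{X^\circ}(\omega)^{1/2}$. The right side is at most $o(1)+(\beta\rho_T)^{1/2}$, which tends to zero.

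For (b), suppose that $\{f_{X^\circ}>c,\ f_X<\beta\}$ has positive measure for some $c>0$ and $\beta\ge1$. By Lemma 5.1(b) and Fatou's lemma, a proportion of $\Lambda_T$ bounded away from zero satisfies $\|\tilde X^\circ_\lambda\|_2^2>c$ and $\|\tilde X_\lambda\|_2^2<\beta$. Whatever $E_T$ of size $o(T)$ is removed, a set $S$ of $J_T$ such frequencies remains for large $T$. Lemma 5.3 then gives $\Delta^X_T(S)\ge c^{1/2}-(\beta\rho_T)^{1/2}$. $\square$

## 3. Estimating the spectral density operator

Let $w\ge0$ have bounded variation, support in $[-1,1]$ and integral one. For $\omega\in(0,\pi)$, the smoothed periodogram with bandwidth $h_T$ is
$$\hat{\mathscr F}_\omega=\frac{2\pi}{Th_T}\sum_{\lambda\in\Lambda_T}w\Big(\frac{\omega-\lambda}{h_T}\Big)\,\tilde X_\lambda\otimes\tilde X_\lambda .$$
Panaretos and Tavakoli (2013) and van Delft (2020) obtain rates in Hilbert–Schmidt norm for estimators of this kind, under fourth-order summability conditions. Consistency alone needs much less, and holds in a stronger norm.

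**Corollary 3.1.** *If $X$ is Gaussian at $\omega$, $h_T\to0$ and $Th_T\to\infty$, then $\mathbb E\|\hat{\mathscr F}_\omega-\mathscr F_\omega\|_{\rm tr}\to0$. This applies at almost every $\omega$ when $X^\circ=0$, and at every $\omega\in(0,\pi)$ under the hypotheses of Theorem 2.2.*

*Proof.* For large $T$, the weights $w_\lambda$ in the estimator are supported in $S_T(\omega,J_T)$ with $J_T=\lceil Th_T\rceil$. They are $O(1/J_T)$, and their sum tends to one. By (2.1), (2.5) and the Cauchy–Schwarz inequality, we may replace $\tilde X_\lambda$ by $Z_\lambda$.

By (2.1), projecting the $Z_\lambda$ onto a large finite-dimensional subspace changes $\sum w_\lambda Z_\lambda\otimes Z_\lambda$ and $\mathscr F_\omega$ by an arbitrarily small amount, uniformly in $T$. In finite dimension the weighted sum has variance $O(\sum w_\lambda^2)=O(1/J_T)$. $\square$

## 4. Weak dependence, cumulants and the number of frequencies

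The transfer function is continuous under Hannan's condition $\sum_k\|P_0X_k\|_2<\infty$. Theorem 2.2 therefore covers linear processes whose coefficients are summable in operator norm and whose i.i.d. innovations have two moments. It also covers $L^2$-$m$-approximable series, which satisfy Hannan's condition [Cerovecki and Hörmann (2017)]. Continuity is strictly weaker, because a continuous function need not have an absolutely convergent Fourier series.

The range $o(T)$ cannot be extended, even for the averaged error.

**Proposition 4.1.** *Let $X$ be non-Gaussian. In each of the following cases, no coupling with independent $Z_\lambda\sim\mathcal N_\lambda(\mathscr C_{T,\lambda})$ achieves $\sum_{\lambda\in S_T}\|\tilde X_\lambda-Z_\lambda\|_2^2=o(T)$, whatever the covariances:*

(a) *the $X_t$ are i.i.d. and $|S_T|\ge cT$ for some $c>0$;*

(b) *$\theta$ is mixing of all orders (for example, a Bernoulli shift), $T=mn$ with $m$ fixed, and $S_T=\Lambda_n$.*

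*Proof.* Let $\Pi$ be the orthogonal projection of $\mathbb R^T$ onto the frequencies $\pm S_T$. By Parseval's identity, such a coupling gives a Gaussian sequence $G$ with $\sum_{t<T}\|(\Pi X)_t-G_t\|_2^2=o(T)$. For each $p$, the error therefore tends to zero on some window of $p$ consecutive times. In case (b) the window can be taken in $[0,n)$. Every weak limit of a real linear functional of $\Pi X$ on this window is Gaussian.

In case (a), $(\Pi X)_t$ is the sum of $\Pi_{tt}X_t$, where $\Pi_{tt}\ge c$, and an independent term. In case (b), $(\Pi X)_t=m^{-1}\sum_{j<m}X_{t+jn}$. On the window, this converges in law to the average of $m$ independent copies of $(X_0,\dots,X_{p-1})$.

By Cramér's theorem, independent summands of a Gaussian variable are Gaussian. Passing to convergent subsequences, we conclude in both cases that $X$ is Gaussian, a contradiction. $\square$

We turn to the cumulant condition of Panaretos and Tavakoli (2013), with $H=L^2[0,1]$. It requires all moments to be finite, and
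$$\sum_{t_1,\dots,t_{k-1}}\|\operatorname{cum}(X_{t_1},\dots,X_{t_{k-1}},X_0)\|_{L^2([0,1]^k)}<\infty\qquad(k\ge2).\tag{4.1}$$
Then $\mathscr F_\omega=(2\pi)^{-1}\sum_te^{-\mathrm i\omega t}\mathbb E[X_t\otimes X_0]$ is continuous in Hilbert–Schmidt norm. Their further assumption of nuclear summability can be replaced by an exact condition. Ergodicity is not needed for this.

**Proposition 4.2.** *Under (4.1), the following are equivalent.*

(a) *The function $\omega\mapsto\operatorname{tr}\mathscr F_\omega$ is finite and continuous.*

(b) *For every fixed $J$ and distinct $\lambda_{j,T}\in\Lambda_T$ with $\lambda_{j,T}\to\omega_j$, the $\tilde X_{\lambda_{j,T}}$, $j\le J$, converge jointly in law to independent Gaussian elements with covariances $\mathscr F_{\omega_j}$.*

*In (b), each $\lambda_{j,T}$ is always $0$, always $\pi$ (along even $T$), or always in $(0,\pi)$. The limit is real in the first two cases and circularly symmetric in the third.*

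*Proof.* Assume (a), and let $Q_n$ project onto the first $n$ vectors of an orthonormal basis. The densities $\operatorname{tr}[(\mathrm{Id}-Q_n)\mathscr F_\omega]$ of $\nu_{X-Q_nX}$ are continuous and decrease to zero. By Dini's theorem they do so uniformly. By (2.2), $\sup_{T,\lambda}\|\tilde X_\lambda-Q_n\tilde X_\lambda\|_2\to0$. Statement (b) holds for vector series with summable cumulants [Brillinger (2001), Theorem 4.4.1], hence for $Q_nX$, and it passes to $X$.

Assume (b). Each $\mathscr F_\omega$ is then nuclear. A diagonal choice of Fourier frequencies shows that the circularly symmetric Gaussian law with covariance $\mathscr F_\omega$ is weakly continuous in $\omega$. For Gaussian laws, weak convergence implies convergence of second moments, which gives (a). $\square$

Under these hypotheses, the restriction to fixed $J$ is unavoidable. The construction below is in the spirit of the tuplewise independent examples of Bradley and Pruss (2009).

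**Proposition 4.3.** *For every $J_T\to\infty$ there is a stationary, mixing, uncorrelated sequence $X$ of centred signs whose cumulants of each order vanish at all but finitely many lags, and such that $\limsup_T\Delta^X_T(S_T)>0$ for some $S_T$ with $|S_T|\le J_T$.*

*Proof.* Call a sequence of signs a *block factor* if it has the law of $\varphi(\eta_t,\dots,\eta_{t+w-1})$, with $\eta_t$ i.i.d. uniform on $[0,1]$.

*Claim.* Let $X$ be a centred uncorrelated block factor, and let $k\ge2$. There is a $J$ with the following property. For arbitrarily large $T$, some block factor $X'$ has the same law as $X$ at any $k$ time points and satisfies $\Delta_T^{X'}(S)\ge1/30$, where $S=\{2\pi s/T:1\le s\le J\}$.

Granting this, start from i.i.d. signs and iterate. At stage $n$, use an increasing $k_n\ge T_{n-1}$, and then $T_n>T_{n-1}$ so large that $J\le J_{T_n}$. The finite-dimensional laws stabilise, and the limit has the law of stage $n$ on $[0,T_n)$. Its moments of any given order are those of a finitely dependent sequence. So it is mixing, and its cumulants have finite support.

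*Proof of the claim.* Put $m=J^2$ and $T=mM$. For a block $y\in[0,1]^M$ let
$$\sigma(y)=M^{-1/2}\sum_{t=1}^{M-w+1}\varphi(y_t,\dots,y_{t+w-1}).$$
Split $[0,1]^M$ into two halves of equal measure at a median of $\sigma$. Give the upper half the label $\ell=1$ and the lower half the label $\ell=-1$. The central limit theorem for finitely dependent sequences gives $\mathbb E[\ell\sigma]\to(2/\pi)^{1/2}$ as $M\to\infty$.

For large $J$ there is a vector of $2m$ uniform signs, any $kw$ of them independent, that takes at most $(4m)^{kw}$ values. To obtain it, take a field of order $2^a\in[2m,4m)$, evaluate a uniform polynomial of degree less than $kw$ at $2m$ points, and keep one bit of each value. A *pattern* consists of $2m$ consecutive blocks with these labels, drawn independently from the indicated halves. Any $kw$ of its blocks are independent and uniform.

Mark each integer independently with probability $1/T$. If $u$ is marked and no point of $(u,u+2T)$ is, fill $[u,u+2T)$ with a fresh pattern. Fill all remaining sites with fresh uniform variables. Applying $\varphi$ to this sequence gives a block factor $X'$. Even conditionally on the marks, it has the same law as $X$ at any $k$ time points.

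Let $\mathcal E$ be the event that a pattern starts in $(-T,0]$. Then $\mathbb P(\mathcal E)=(1-1/T)^{2T-1}\to e^{-2}$. On $\mathcal E$, let $\ell_j$ and $\sigma_j$ belong to the block containing $jM$, for $1\le j\le m-2$. Set
$$v_\lambda=\mathbf 1_{\mathcal E}\,m^{-1/2}\sum_j\ell_je^{-\mathrm i\lambda jM}\qquad(\lambda\in S).$$
Then $\|v_\lambda\|_2\le1$, and $v=(v_\lambda)_{\lambda\in S}$ takes at most $N=1+2m(4m)^{kw}$ values.

Given the marks, $X'$ is uncorrelated. Since $\lambda M\le2\pi/J$, on $\mathcal E$ the variable $\tilde X'_\lambda$ is within $O(J^{-1}+(w/M)^{1/2})$ in $L^2$ of $(2\pi m)^{-1/2}\sum_j\sigma_je^{-\mathrm i\lambda jM}$. Pairwise independence of the blocks gives
$$\mathbb E[\tilde X'_\lambda\bar v_\lambda]=e^{-2}/\pi+O(J^{-1})+o(1)\qquad(M\to\infty).$$
For any coupling with independent Gaussian $Z_\lambda$ of variance $1/2\pi$, inequality (5.4) below gives $\|\mathbb E(Z_S\mid v)\|_2\le(2\log N)^{1/2}$. Hence $|\sum_\lambda\mathbb E[Z_\lambda\bar v_\lambda]|\le(2J\log N)^{1/2}$, and
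$$\Delta^{X'}_T(S)\ge e^{-2}/\pi-O(J^{-1})-(2\log N/J)^{1/2}-o(1).$$
Since $\log N=O(kw\log J)$ and $e^{-2}/\pi>1/30$, it remains to choose $J$ large and then $M$ large. $\square$

## 5. Background results and technical lemmas

Write $\mathrm{KL}$ for relative entropy, $\mathrm I$ for mutual information and $\mathrm{Ent}$ for Shannon entropy. We use the Donsker–Varadhan inequality: for probability measures $p,p'$ and $p'$-integrable $g$,
$$\int g\,dp'\le\mathrm{KL}(p'\|p)+\log\int e^g\,dp.\tag{5.1}$$
We also use Talagrand's (1996) inequality on the line: the monotone coupling of $p$ with $N(0,s^2)$ has mean square error at most $2s^2\,\mathrm{KL}(p\|N(0,s^2))$.

**Lemma 5.1** (Averages over bands). *For a series $V$ and $1\le J_T=o(T)$, put*
$$m_T(\omega)=J_T^{-1}\sum_{\lambda\in S_T(\omega,J_T)}\|\tilde V_\lambda\|_2^2.$$

(a) *For every $\omega\in(0,\pi)$, $\limsup m_T(\omega)\le C\limsup\|\tilde V_\omega\|_2^2$, with an absolute constant $C$.*

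(b) *For almost every $\omega$, we have $\|\tilde V_\omega\|_2^2\to f_V(\omega)$, and $m_T(\omega)\to f_V(\omega)$ for all such $(J_T)$.*

*Proof.* By (2.2), $m_T(\omega)=\int k_T\,d\nu_V$ for the probability density $k_T(\alpha)=(2\pi J_T)^{-1}\sum_\lambda F_T(\lambda-\alpha)$. The sum of $F_T(2\pi s/T-\alpha)$ over $0\le s<T$ equals $T$. Also $F_T(x)\le\pi^2/(Tx^2)$ for $|x|\le\pi$. With $h=J_T/T$ and distances taken on the circle, these facts give $k_T(\alpha)\le Ch/(h^2+|\alpha-\omega|^2)$. Summing over dyadic annuli, every finite positive measure $\mu$ satisfies
$$\limsup_T\int k_T\,d\mu\le C\limsup_{r\downarrow0}\mu([\omega-r,\omega+r])/r.$$
For (a), take $\mu=\nu_V$, and use (2.2) with $F_T\ge T/2$ on $[-1/T,1/T]$. For (b), take $\mu=|\nu_V-f_V(\omega)\,d\alpha|$. The right side then vanishes for almost every $\omega$, by Lebesgue's differentiation theorem. The first limit in (b) is the Fejér–Lebesgue theorem. $\square$

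**Lemma 5.2** (Coupling for elementary series). *Let $V$ be elementary and $|S_T|=o(T)$. Suppose that $\theta$ is mixing, or that the sets $S_T$ accumulate only on a nonresonant set $K$. Then $\Delta^V_T(S_T)\to0$.*

*Proof. Step 1: reduction.* Consider the vectors $(2/T)^{1/2}\cos\lambda t$ and $(2/T)^{1/2}\sin\lambda t$ for $\lambda\in S_T\cap(0,\pi)$, and $T^{-1/2}\cos\lambda t$ for $\lambda\in S_T\cap\{0,\pi\}$. They form an orthonormal system $(\phi_j)$ in $\mathbb R^T$. Let $W\in\mathbb R^n$ list the numbers $\sum_t\phi_j(t)\xi_{t,i}$, so that $n\le2d|S_T|$.

Up to constant factors, these are the real and imaginary parts of the $\tilde\xi_\lambda$. By (2.3) and (G1), it suffices to couple $W$ with a standard normal vector so that the largest coordinatewise error tends to zero. Constants below depend only on $d$ and on a bound $L\ge1$ for $|\xi_0|$.

*Step 2: the conditional variances.* Let $\mathcal H_t=\sigma(\xi_u:u\le t)$ and $\Gamma_t=\mathbb E(\xi_t\xi_t^\top\mid\mathcal H_{t-1})$. Consider the $d^4$ bounded sequences
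$$c(k)=\mathbb E[(\Gamma_0-\mathrm{Id})_{ii'}\,\xi_{k,j}\,\xi_{k,j'}].$$
Let $\kappa_T$ be the supremum of $|\sum_{u=t}^{T-1}c(u-t)g(u)g'(u)|$ over these sequences, over $0\le t<T$, and over unit vectors $g,g'$ in the span of the $\phi_j$. We show that $\kappa_T\to0$.

Write $g(u)=T^{-1/2}\sum_{\lambda\in\pm S_T}g_\lambda e^{\mathrm i\lambda u}$, where $\sum|g_\lambda|\le(2|S_T|)^{1/2}$, and likewise for $g'$. If $\theta$ is mixing, then $c(k)\to0$, because $\mathbb E\Gamma_0=\mathrm{Id}$. For each $k_0$ the sum is at most $Ck_0|S_T|/T+\sup_{k\ge k_0}|c(k)|$, which settles this case.

In the other case, the spectral theorem gives $c(k)=\int e^{\mathrm ik\vartheta}\mu(d\vartheta)$ for a complex measure $\mu$ with atoms only at eigenfrequencies. By ergodicity and $\mathbb E\Gamma_0=\mathrm{Id}$, there is no atom at zero. Thus $|\mu|$ gives no mass to the finite set $\pm K\pm K$.

For $\vartheta$ outside this set and large $T$, the geometric sums $\sum_{u=t}^{T-1}e^{\mathrm i(\vartheta+\lambda+\lambda')u}$, with $\lambda,\lambda'\in\pm S_T$, are bounded by a constant $C_\vartheta$. Hence
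$$\sup_{t,g,g'}\Big|\sum_{u=t}^{T-1}e^{\mathrm i\vartheta u}g(u)g'(u)\Big|\le2C_\vartheta|S_T|/T\longrightarrow0.$$
The left side is always at most one, so dominated convergence gives $\kappa_T\to0$.

*Step 3: an entropy bound for every subvector.* Fix $\varepsilon\in(0,1)$. Let $Y=W+\varepsilon^{1/2}\gamma$, where $\gamma$ is an independent standard normal vector. Put $\delta=2n/T$, and take $T$ so large that $\delta\le\varepsilon/2$. We claim that every subvector $Y'$ with $r$ coordinates satisfies
$$\mathrm{KL}\big(Y'\,\|\,N(0,(1+\varepsilon)\mathrm{Id})\big)\le r\eta_T,\qquad \eta_T=\frac C\varepsilon\Big(\sqrt{\delta/\varepsilon}+\frac{\kappa_T}\varepsilon\Big)\longrightarrow0.\tag{5.2}$$

Write $Y'=\sum_{t=0}^{T-1}a_t\xi_t+\varepsilon^{1/2}\gamma'$, with $r\times d$ matrices $a_t$. They satisfy $\sum_ta_ta_t^\top=\mathrm{Id}$ and $\|a_t\|_{\rm HS}^2\le\delta$. Define
$$\Sigma_t=\varepsilon\,\mathrm{Id}+\sum_{u=t}^{T-1}a_ua_u^\top,\qquad b_t=a_t^\top\Sigma_t^{-1},\qquad q_t=\operatorname{tr}(b_ta_t).$$
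Since $\Sigma_t\ge\varepsilon\,\mathrm{Id}$,
$$q_t\le\delta/\varepsilon\le\tfrac12,\qquad\sum_tq_t\le r/\varepsilon,\qquad\|b_t\|^2_{\rm HS}\le q_t/\varepsilon.$$

The vector $Y'$ has covariance $\Sigma_0=(1+\varepsilon)\mathrm{Id}$. Its differential entropy is $\mathrm I(\xi;Y')+\frac r2\log(2\pi e\varepsilon)$. The left side of (5.2) therefore equals $\frac12\log(\det\Sigma_0/\det\Sigma_T)-\mathrm I(\xi;Y')$.

Now $\det\Sigma_{t+1}=\det\Sigma_t\cdot\det(\mathrm{Id}-b_ta_t)$, and $-\log(1-x)\le x+x^2$ on $[0,\frac12]$. So
$$\mathrm{KL}\big(Y'\,\|\,N(0,\Sigma_0)\big)\le\tfrac12\sum_t(q_t+q_t^2)-\mathrm I(\xi;Y').\tag{5.3}$$

To bound the information from below, put
$$\psi_t(v)=\log\mathbb E(e^{\langle v,\xi_t\rangle}\mid\mathcal H_{t-1}),\qquad v_t(y)=b_t\Big(y-\sum_{0\le u<t}a_u\xi_u\Big).$$
For fixed $y$, the vector $v_t(y)$ is $\mathcal H_{t-1}$-measurable. Successive conditioning shows that
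$$\exp\sum_t\big[\langle v_t(y),\xi_t\rangle-\psi_t(v_t(y))\big]$$
has expectation one. Apply (5.1) to the joint law of $(\xi,Y')$ and the product of its marginals. This gives
$$\mathrm I(\xi;Y')\ge\sum_t\mathbb E\big[\langle v_t,\xi_t\rangle-\psi_t(v_t)\big],\qquad v_t=v_t(Y')=\sum_{u=t}^{T-1}b_ta_u\xi_u+\varepsilon^{1/2}b_t\gamma'.$$

By orthogonality, $\mathbb E\langle v_t,\xi_t\rangle=q_t$ and $\mathbb E|v_t|^2=\operatorname{tr}(b_t\Sigma_tb_t^\top)=q_t$. By the Azuma–Hoeffding inequality, each coordinate of $v_t$ is sub-Gaussian with variance proxy at most $L^2q_t$. Hence $\mathbb E|v_t|^3\le Cq_t^{3/2}$.

The third derivative of $s\mapsto\psi_t(sv)$ is a third central moment under a tilted law, so it is bounded by $(2L|v|)^3$. Taylor's formula gives, for all $v$,
$$\psi_t(v)\le\tfrac12v^\top\Gamma_tv+C|v|^3.$$

It remains to compare $\Gamma_t$ with $\mathrm{Id}$. The matrix $\Gamma_t-\mathrm{Id}$ is centred and $\mathcal H_{t-1}$-measurable. Thus in $\mathbb E[v_t^\top(\Gamma_t-\mathrm{Id})v_t]$ the cross terms and the Gaussian term vanish, leaving
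$$\sum_{i,i',j,j'}\ \sum_{u=t}^{T-1}c(u-t)\,(b_ta_u)_{ij}\,(b_ta_u)_{i'j'},$$
where $c$ is the sequence from Step 2 with indices $i,i',j,j'$. Each vector $((b_ta_u)_{ij})_{0\le u<T}$ lies in the span of the $\phi$'s and has norm at most $\|b_t\|_{\rm HS}$. The last display is therefore at most $d^4\kappa_Tq_t/\varepsilon$ in absolute value. Altogether,
$$\mathrm I(\xi;Y')\ge\sum_tq_t\Big(\frac12-\frac{d^4\kappa_T}{2\varepsilon}-Cq_t^{1/2}\Big).$$
Inserting this in (5.3) proves (5.2).

*Step 4: one coupling for all coordinates.* Order the coordinates of $Y$ in any way. Let $G_i$ be the $N(0,1+\varepsilon)$ quantile transform of $Y_i$ under its conditional law given $Y_1,\dots,Y_{i-1}$. Since $Y$ has a density, $G\sim N(0,(1+\varepsilon)\mathrm{Id})$. Talagrand's inequality, the chain rule for relative entropy and (5.2) give
$$\sum_{i\le r}\mathbb E(Y_i-G_i)^2\le4r\eta_T\qquad(1\le r\le n).$$
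Given weights $p_i\ge0$, order the coordinates by decreasing weight. Summation by parts shows that the corresponding coupling satisfies $\sum_i p_i\,\mathbb E(Y_i-G_i)^2\le4\eta_T\sum_i p_i$.

The error vectors $(\mathbb E(Y_i-G_i)^2)_{i\le n}$ of all couplings form a convex set $\mathcal C$. Suppose that it missed the open convex set $\{x:\max_ix_i<5\eta_T\}$. Separation would give a nonzero $p\ge0$ with $\sum p_ix_i\ge5\eta_T\sum p_i$ on $\mathcal C$, contradicting the previous bound.

Thus a single coupling has all errors below $5\eta_T$. For this coupling,
$$\max_i\|W_i-G_i/(1+\varepsilon)^{1/2}\|_2\le\varepsilon^{1/2}+(5\eta_T)^{1/2}+\varepsilon.$$
Let $T\to\infty$ and then $\varepsilon\to0$. $\square$

The last lemma shows that the predictable part always contributes to the coupling error. Write $\tilde X_S=(\tilde X_\lambda)_{\lambda\in S}$, an element of the Hilbert space $H_{\mathbb C}^S$.

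**Lemma 5.3** (The predictable part as an obstruction). *There are positive numbers $\rho_T\to0$, depending only on $X$, with the following property. For every $S\subset\Lambda_T$, every $\beta\ge1$, and every coupling with independent centred Gaussian $Z_\lambda$ satisfying $\|Z_\lambda\|_2^2\le\beta$,*
$$\|\tilde X^\circ_S\|_2\le\|\tilde X_S-Z_S\|_2+\rho_T(\beta T)^{1/2}.$$

*Proof.* Let $\chi$ be any finitely valued variable, $\mathcal T$ any $\sigma$-algebra, and $g=\mathbb E(Z_S\mid\chi)$. By Jensen's inequality, $\log\mathbb Ee^{\operatorname{Re}\langle v,g\rangle}\le\beta\|v\|^2/2$ for deterministic $v$. Apply (5.1) to the conditional law of $\chi$ given $\mathcal T$ and its unconditional law, with $v=\mathbb E(g\mid\mathcal T)/\beta$. Taking expectations gives
$$\|\mathbb E(g\mid\mathcal T)\|_2^2\le2\beta\,\mathrm I(\chi;\mathcal T)\le 2\beta\,\mathrm{Ent}(\chi).\tag{5.4}$$

Fix $\varepsilon>0$. Since the family $\mathcal T(\zeta)$ is directed, there are a finitely valued $\zeta$ and a function $Q_0$ of $\zeta$ such that, with $\mathcal T=\mathcal T(\zeta)$,
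$$\|X_0-Q_0\|_2\le\varepsilon,\qquad\|X^\circ_0-\mathbb E(X_0\mid\mathcal T)\|_2\le\varepsilon.$$
Put $Q_t=Q_0\circ\theta^t$ and $\chi=(\zeta_0,\dots,\zeta_{T-1})$. As $\mathcal T\subset\sigma(\zeta_t:t<0)$,
$$I_T:=\mathrm I(\chi;\mathcal T)\le\mathrm{Ent}(\chi)-T\,\mathrm{Ent}(\zeta_0\mid\zeta_t,\ t<0)=o(T).$$
The last step holds because the conditional entropy is the entropy rate.

The vector $\tilde Q_S$ is a function of $\chi$, so $\|\tilde Q_S-g\|_2\le\|\tilde Q_S-Z_S\|_2$. Parseval's identity, the invariance of $\mathcal T$ and (5.4) now give
$$\begin{aligned}\|\tilde X^\circ_S\|_2&\le\|\mathbb E(\tilde Q_S\mid\mathcal T)\|_2+2\varepsilon T^{1/2}\\&\le\|\tilde Q_S-g\|_2+\|\mathbb E(g\mid\mathcal T)\|_2+2\varepsilon T^{1/2}\\&\le\|\tilde X_S-Z_S\|_2+(2\beta I_T)^{1/2}+3\varepsilon T^{1/2}.\end{aligned}$$
The quantity $I_T$ depends only on $X$, $\varepsilon$ and $T$. We may therefore take $\rho_T=T^{-1}+\inf_{\varepsilon>0}\{3\varepsilon+(2I_T/T)^{1/2}\}$, which tends to zero. $\square$
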